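\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fc}{\mathfrak c}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[Closed geodesics and Chavel's conjecture]{Closed geodesics and Chavel's conjecture on isotropic conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chavel's conjecture, a theorem of Gonz\'alez-D\'avila and Naveira: a simply connected normal homogeneous space of rank one whose conjugate points are all isotropic is symmetric. The proof counts the conjugate points on a single closed geodesic. It makes no use of the classification of positively curved homogeneous spaces and contains no computation in any particular space.
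\end{abstract}

\maketitle

\section{Introduction}

A Killing field on a Riemannian manifold $(M,g)$ restricts to a Jacobi field along every geodesic, and the Jacobi fields so obtained are called \emph{isotropic}. Two points are \emph{isotropically conjugate} when some geodesic through them carries a non-zero isotropic Jacobi field that vanishes at both. In a symmetric space conjugate points arise in no other way, since there every Jacobi field with two zeros is isotropic \cite{BS}.

Chavel \cite{Ch1,Ch2,Ch3} found conjugate points which are not isotropic in several of Berger's normal homogeneous spaces of rank one, that is, of positive sectional curvature. In \cite{Ch3} he conjectured the following statement, which is the main result of Gonz\'alez-D\'avila and Naveira \cite{GN}. Throughout, $\dim M\geq 2$.

\begin{theorem}[Chavel's conjecture]\label{chavel}
Let $(M=G/K,g)$ be a simply connected normal homogeneous space of rank one. If any two conjugate points of $M$ are isotropically conjugate, then $M$ is isometric to a compact rank one symmetric space.
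\end{theorem}

The proof in \cite{GN} first lists these spaces up to isometry, relying on work of Berger \cite{Be}, Wallach \cite{Wa}, Wilking \cite{Wi1} and Ziller \cite{Z2,Z3}. It then computes brackets and explicit Jacobi fields in five cases, and quotes Chavel's calculation for the sixth, $\mathrm{Sp}(2)/\mathrm{SU}(2)$. We know of no other proof. Gorodski \cite{Go} had earlier shown, in any rank, that a normal homogeneous space is symmetric if \emph{every} Jacobi field with two zeros is isotropic. That condition makes the isotropy action variationally complete, and hence hyperpolar (see also \cite{LT}). Theorem \ref{chavel} assumes only \emph{one} isotropic field for each conjugate pair. So it is not enough to produce a non-isotropic field with two zeros: one must also exclude an isotropic field with the same zeros.

We do this by counting. A Killing field is periodic along a closed geodesic, so only finitely many points can be isotropically conjugate to the origin $o$ along it. On the other hand, we shall prove:

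\begin{theorem}\label{main}
Let $(M=G/K,g)$ be a simply connected normal homogeneous space of rank one which is not isometric to a compact rank one symmetric space. For a dense set of unit vectors $u\in T_oM$, the geodesic $\gamma_u$ with initial velocity $u$ is closed, and infinitely many distinct points of $M$ are conjugate to $o$ along it. With finitely many exceptions, these points are not isotropically conjugate to $o$, either along $\gamma_u$ or along any other geodesic.
\end{theorem}

Here all Killing fields of $M$ are allowed, whether or not they come from $G$. Unlike \cite{GN}, we do not locate the conjugate points explicitly.

In Section \ref{closed} we show that closed geodesics are dense. In Section \ref{centralizers} we show that, unless $M$ is symmetric, the centralizer in $\fg$ of a generic $u$ is not contained in $\R u\oplus\fk$. In Section \ref{existence} an extra element of this centralizer yields conjugate times in infinitely many classes modulo the period. Behind this last step is the linear growth of certain Jacobi fields, which Ziller studied on naturally reductive spaces in connection with closed geodesics \cite{Z1,Z2}. Lemma \ref{span} and its proof are due to Verdiani and Ziller \cite{VZ}, who refined a theorem of Wilking \cite{Wi2}; we include the short argument.

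Apart from basic facts on compact Lie groups and Jacobi fields, we quote only the classical symmetry of two-point homogeneous spaces: \emph{a compact connected homogeneous Riemannian manifold whose isotropy group is transitive on the unit tangent sphere is a rank one symmetric space.} This is due to Wang \cite{Wang}, and Szab\'o \cite{Sz} gave a short proof without classification.

\section{Normal homogeneous spaces and closed geodesics}\label{closed}

Let $(M=G/K,g)$ be \emph{normal homogeneous}. Thus $G$ is connected, its Lie algebra $\fg$ has an $\Ad(G)$-invariant inner product $\la\cdot,\cdot\ra$, and $g$ is induced by the restriction of this product to $\fm=\fk^\perp\cong T_oM$. Each $X\in\fg$ defines a Killing field $X^*$, whose value at $o$ is the component $X_\fm$. The geodesics from $o$ are the curves $\gamma_u(t)=(\exp tu)o$, $u\in\fm$, and orthonormal vectors $x,y\in\fm$ span a plane of curvature
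\begin{equation}\label{curv}
\sec(x,y)=\|[x,y]_\fk\|^2+\tfrac14\|[x,y]_\fm\|^2 .
\end{equation}
A plane of zero curvature is therefore abelian, and so it is tangent to a flat totally geodesic surface. From now on $M$ has \emph{rank one}, meaning that there is no such surface. By homogeneity, $\sec\geq\delta$ for some $\delta>0$, and $M$ is compact.

\begin{remark}
We may and do assume that $G$ is compact. Indeed, after dividing by the kernel of the action, $G$ is a group of isometries, and it is the product of a compact semisimple subgroup and its connected centre $C$. The closure of $C$ in the isometry group is a torus commuting with $G$. The Killing fields of this torus commute and have constant length, so any two of them satisfy $\nabla_XY=0$. Two independent ones would span planes of zero curvature. Hence the torus has dimension at most one, and it equals $C$.
\end{remark}

For $u\in\fm$ put
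\[
\fg_u=\{X\in\fg\mid [X,u]=0\},\qquad \fk_u=\fk\cap\fg_u,\qquad
\nu_u=\{x\in\fm\mid x\perp[\fk,u]\}.
\]
Then $\nu_u$ is the normal space at $u$ to the orbit $\Ad(K)u\subset\fm$. By invariance of the inner product, $\nu_u=\{x\in\fm\mid[u,x]\in\fm\}$. In particular $u\in\nu_u$.

\begin{definition}
A non-zero vector $u\in\fm$ is \emph{regular} if $\dim[\fk,u]$ is as large as possible.
\end{definition}

Regular vectors form an open dense subset of $\fm$, being defined by the non-vanishing of some minor. They have the following standard property.

\begin{lemma}\label{slice}
If $u$ is regular, then $[\fk_u,\nu_u]=0$.
\end{lemma}

\begin{proof}
Let $A\in\fk_u$ and $x\in\nu_u$. For $\varepsilon\neq0$ we have $[A,x]=\varepsilon^{-1}[A,u+\varepsilon x]\in[\fk,u+\varepsilon x]$. For small $\varepsilon$ these subspaces have the same dimension as $[\fk,u]$, so they converge to it, and $[A,x]\in[\fk,u]$. But $\ad_A$ is skew-symmetric and preserves $\fm$ and $[\fk,u]$, so also $[A,x]\in\nu_u$. Hence $[A,x]=0$.
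\end{proof}

\begin{proposition}\label{dense}
The vectors $u$ for which $\gamma_u$ is a closed geodesic are dense in $\fm$.
\end{proposition}

\begin{proof}
Let $x$ be regular and let $U$ be an open neighbourhood of $x$ in $\nu_x\oplus\fk_x$. Consider the map
\[
G\times U\to\fg,\qquad (a,X)\mapsto\Ad_aX .
\]
Its differential at $(e,x)$ has image $[\fg,x]+\nu_x+\fk_x$, which contains $[\fk,x]+\nu_x=\fm$. A vector orthogonal to this image lies in $\fk$, commutes with $x$ and is orthogonal to $\fk_x$, so it is zero. Thus the differential is onto, and $\Ad(G)U$ has non-empty interior.

The set of $X\in\fg$ with $\exp LX=e$ for some $L>0$ is $\Ad(G)$-invariant. It is dense, since it contains the rational points in the Lie algebra of each maximal torus. It therefore meets $U$, say at $u+A$ with $u\in\nu_x$ and $A\in\fk_x$. By Lemma \ref{slice}, $[A,u]=0$. So $\exp Lu=\exp(-LA)\in K$, and $\gamma_u(t+L)=\gamma_u(t)$ for all $t$. As $U$ shrinks, $u$ tends to $x$.
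\end{proof}

\section{Centralizers of regular vectors and symmetric spaces}\label{centralizers}

The centralizer $\fg_u$ always contains $\R u\oplus\fk_u$. Equality at a single regular vector forces symmetry.

\begin{proposition}\label{symmetric}
If $M$ is simply connected and $\fg_u=\R u\oplus\fk_u$ for some regular $u$, then $M$ is isometric to a compact rank one symmetric space.
\end{proposition}

\begin{proof}
If $\nu_u=\R u$, the orbit $\Ad(K)u$ is open and closed in the sphere of radius $\|u\|$. So $K$ is transitive on this sphere, and Wang's theorem applies.

Suppose now that there is $v\in\nu_u$ independent of $u$. We show that $M$ is a round $3$-sphere. By invariance of the inner product,
\[
\fc=\{X\in\fg\mid [X,\fk_u]=0,\ X\perp\fk_u\}
\]
is a subalgebra of $\fg$, and by Lemma \ref{slice} it contains $\nu_u$. The hypothesis gives $\fc\cap\fg_u=\R u$. So $\fc$ is a compact Lie algebra of rank one and of dimension at least two. Hence $\fc\cong\mathfrak{su}(2)$, with basis $u,v,[u,v]$. These three vectors lie in $\fm$, and consequently
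\begin{equation}\label{perp}
\la[A,x],y\ra=\la A,[x,y]\ra=0\qquad (A\in\fk,\ x,y\in\fc).
\end{equation}
Taking $x=u$ gives $\fc=\nu_u$, and then taking $x=v$ gives $[\fk,v]\subset[\fk,u]$. The automorphisms $e^{\ad_Y}$ of $\fg$, $Y\in\fc$, fix $\fk_u$ pointwise and permute the lines of $\fc$ transitively. Therefore
\begin{equation}\label{same}
\fg_x=\R x\oplus\fk_u,\quad\text{and so}\quad\fk_x=\fk_u,\qquad\text{for all }x\in\fc\setminus\{0\}.
\end{equation}

Since $[\fk_u,v]=0$, the rule $[A,u]\mapsto[A,v]$ defines an endomorphism of $[\fk,u]$; up to sign it is a shape operator of the orbit. It is self-adjoint, because the Jacobi identity and \eqref{perp} give
\[
\la[A,v],[B,u]\ra-\la[A,u],[B,v]\ra=\la[[A,B],v],u\ra=0\qquad(A,B\in\fk).
\]
If $[\fk,u]\neq0$, it has an eigenvector $[A,u]\neq0$ with real eigenvalue $\lambda$. Then $A$ lies in $\fk_{v-\lambda u}$ but not in $\fk_u$, contrary to \eqref{same}. So $[\fk,u]=0$ and $\fm=\nu_u=\fc\cong\mathfrak{su}(2)$. By \eqref{curv}, $M$ has constant positive curvature.
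\end{proof}

\section{Existence of non-isotropic conjugate points}\label{existence}

Fix a unit vector $u\in\fm$, write $\gamma=\gamma_u$, and let $u^\perp$ be the orthogonal complement of $u$ in $\fm$. For $w\in u^\perp$ let $J_w$ be the Jacobi field along $\gamma$ with $J_w(0)=0$ and $J_w'(0)=w$. Put
\[
E_t=\{w\in u^\perp\mid J_w(t)=0\}.
\]
The \emph{conjugate times} are the $t\neq0$ with $E_t\neq0$, and a bounded interval contains only finitely many of them. Recall also that $\la V',W\ra-\la V,W'\ra$ is constant for any two Jacobi fields $V,W$ along $\gamma$.

The first lemma uses only the bound $\sec\geq\delta>0$.

\begin{lemma}[cf.\ {\cite[Theorem A]{VZ}}]\label{span}
For each non-zero $y\in u^\perp$ there are arbitrarily large $t$ such that $y$ is not orthogonal to $E_t$.
\end{lemma}

\begin{proof}
Suppose that $y\perp E_t$ for all $t>a$. Using parallel translation, write $J_w(t)=D(t)w$, where $D(t)$ is an endomorphism of $u^\perp$ with kernel $E_t$. Then $D''+RD=0$, where $R\geq\delta$ is the Jacobi operator, and $D^TD'$ is symmetric. Where $D$ is invertible, put $Z=(D^T)^{-1}y$.

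We claim that $Z$ extends smoothly and without zeros over each conjugate time $t_0>a$. Let $Q$ be the orthogonal projection onto $E_{t_0}$. Since $D(t_0)Q=0$, we can write
\[
D(t)=B(t)\big((t-t_0)Q+I-Q\big),\qquad B(t_0)=D'(t_0)Q+D(t_0)(I-Q),
\]
with $B$ smooth. Now $D'(t_0)$ is injective on $E_{t_0}$, $D(t_0)$ is injective on $E_{t_0}^\perp$, and the two images are orthogonal because $D^TD'$ is symmetric. So $B(t_0)$ is invertible. As $Qy=0$, we get $Z=(B^T)^{-1}y$ near $t_0$, which proves the claim.

Away from the conjugate times, $S=D'D^{-1}$ is symmetric and $S'=-S^2-R$. Hence $Z'=-SZ$ and $Z''=(2S^2+R)Z$. For $f=\|Z\|^{-1}$ this gives
\[
f''=3f^5\big(\la Z,Z'\ra^2-\|Z\|^2\|Z'\|^2\big)-f^3\la RZ,Z\ra\leq-\delta f .
\]
By continuity, $f$ is a positive function with $f''\leq-\delta f$ on the whole half-line $t>a$. This contradicts Sturm's comparison theorem.
\end{proof}

Let $P$ denote the orthogonal projection of $\fg$ onto $\fg_u$. The next lemma is the main point of the proof.

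\begin{lemma}\label{orth}
Let $\gamma$ be closed, with period $L$, and let $j$ be a non-zero integer. If $v\in E_t$ and $w\in E_{t+jL}$, then $\la Pv,Pw\ra=0$.
\end{lemma}

\begin{proof}
The isometry $k=\exp Lu\in K$ fixes $\gamma$ pointwise, so $\Ad_k$ preserves $E_{t+jL}$. The orthogonal projection onto the fixed space of $\Ad_k$ is a polynomial in $\Ad_k$, so it also preserves $E_{t+jL}$. Applying it to $w$ does not change $Pw$, since the fixed space contains $\fg_u$. We may thus assume that $\Ad_kw=w$.

Differentiating $(\exp s(u+\varepsilon w))o$ at $\varepsilon=0$, we obtain
\[
J_w(s)=X(s)^*_{\gamma(s)},\qquad\text{where}\quad X(s)=\int_0^se^{r\ad_u}w\,dr .
\]
Now $[u,X(jL)]=\Ad_k^jw-w=0$, and $Pe^{r\ad_u}=P$. Hence $X(jL)=PX(jL)=jL\,Pw$, and
\[
J_w(jL)=jL\,(Pw)_\fm .
\]
Since $\gamma$ has period $L$, the field $W(s)=J_w(s+jL)$ is again a Jacobi field along $\gamma$. Both $J_v$ and $W$ vanish at $s=t$, so $\la J_v',W\ra-\la J_v,W'\ra$ is identically zero. At $s=0$ this reads
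\[
0=\la v,J_w(jL)\ra=jL\,\la v,Pw\ra=jL\,\la Pv,Pw\ra .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\fh$ be the Lie algebra of all Killing fields of $M$ that vanish at $o$. It acts linearly on $T_oM$, and the stabilizer $\fh_x$ of a vector $x$ consists of the fields that vanish identically along $\gamma_x$. The vectors $x$ for which $\dim\fh_x$ is minimal form an open dense cone. By Proposition \ref{dense}, there is a dense set of unit vectors $u$ such that $u$ is regular, $\dim\fh_u$ is minimal and $\gamma=\gamma_u$ is closed. Fix such a $u$, and let $L$ be a period of $\gamma$.

By Proposition \ref{symmetric} there is a non-zero $z\in\fg_u$ orthogonal to $\R u\oplus\fk_u$. It does not lie in $\fk$, so $z_\fm$ is a non-zero vector of $u^\perp$. Lemma \ref{span} gives times $0<t_1<t_2<\cdots$ and vectors $w_i\in E_{t_i}$ with
\[
\la Pw_i,z\ra=\la w_i,z\ra=\la w_i,z_\fm\ra\neq0 .
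\]
Thus the vectors $Pw_i$ are non-zero. By Lemma \ref{orth}, those whose times are congruent modulo $L$ are mutually orthogonal. So each class modulo $L$ contains at most $\dim\fg_u$ of the $t_i$, and the $t_i$ lie in infinitely many classes. The immersion $\gamma:\R/L\mathbb Z\to M$ is finite-to-one, so infinitely many of the conjugate points $\gamma(t_i)$ are distinct.

Let $\Sigma$ be the set of points of $\gamma$ at which some field in $\fh\setminus\fh_u$ vanishes. Each point of $\Sigma$ is $\gamma(t)$ for some $t$ with $0<t\leq L$, and this $t$ is a conjugate time. Hence $\Sigma$ is finite.

Finally, let $q$ be a point of $\gamma$ outside $\Sigma$. Then $\fh_u$ is exactly the set of Killing fields vanishing at $o$ and $q$. If $\gamma_x$ is any geodesic from $o$ through $q$, it follows that $\fh_x\subset\fh_u$, and so $\fh_x=\fh_u$ by minimality. Thus every Killing field vanishing at $o$ and $q$ vanishes identically along $\gamma_x$, and $q$ is not isotropically conjugate to $o$.
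\end{proof}

\begin{proof}[Proof of Chavel's conjecture]
If $M$ were not a compact rank one symmetric space, Theorem \ref{main} would give a point which is conjugate to $o$ but not isotropically conjugate to it.
\end{proof}

We also recover the consequence drawn in \cite{GN} (see also \cite{Go,LT}).

\begin{corollary}
A simply connected normal homogeneous space of rank one with variationally complete isotropy action is a compact rank one symmetric space.
\end{corollary}

\begin{proof}
Geodesics from $o$ are orthogonal to the isotropy orbits. A Jacobi field vanishing at $o$ and at a second point comes from a variation through such geodesics, and it is tangent to the orbits at its two zeros. By the definition of variational completeness \cite{BS}, it is the restriction of a Killing field. By homogeneity, Theorem \ref{chavel} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} M. Berger, Les vari\'et\'es riemanniennes homog\`enes normales simplement connexes \`a courbure strictement positive, \emph{Ann. Scuola Norm. Sup. Pisa} \textbf{15} (1961), 179--246.

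\bibitem{BS} R. Bott and H. Samelson, Applications of the theory of Morse to symmetric spaces, \emph{Amer. J. Math.} \textbf{80} (1958), 964--1029.

\bibitem{Ch1} I. Chavel, Isotropic Jacobi fields, and Jacobi's equations on Riemannian homogeneous spaces, \emph{Comment. Math. Helv.} \textbf{42} (1967), 237--248.

\bibitem{Ch2} I. Chavel, On normal Riemannian homogeneous spaces of rank 1, \emph{Bull. Amer. Math. Soc.} \textbf{73} (1967), 477--481.

\bibitem{Ch3} I. Chavel, A class of Riemannian homogeneous spaces, \emph{J. Differential Geom.} \textbf{4} (1970), 13--20.

\bibitem{GN} J. C. Gonz\'alez-D\'avila and A. M. Naveira, Existence of non-isotropic conjugate points on rank one normal homogeneous spaces, arXiv:1203.4676.

\bibitem{Go} C. Gorodski, Jacobi fields on normal homogeneous Riemannian manifolds, arXiv:math/0506071.

\bibitem{LT} A. Lytchak and G. Thorbergsson, Variationally complete actions on nonnegatively curved manifolds, \emph{Illinois J. Math.} \textbf{51} (2007), 605--615.

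\bibitem{Sz} Z. I. Szab\'o, A short topological proof for the symmetry of 2 point homogeneous spaces, \emph{Invent. Math.} \textbf{106} (1991), 61--64.

\bibitem{VZ} L. Verdiani and W. Ziller, Concavity and rigidity in non-negative curvature, \emph{J. Differential Geom.} \textbf{97} (2014), 349--375; arXiv:1012.2265.

\bibitem{Wa} N. R. Wallach, Compact homogeneous Riemannian manifolds with strictly positive curvature, \emph{Ann. of Math.} \textbf{96} (1972), 277--295.

\bibitem{Wang} H.-C. Wang, Two-point homogeneous spaces, \emph{Ann. of Math.} \textbf{55} (1952), 177--191.

\bibitem{Wi1} B. Wilking, The normal homogeneous space $(\mathrm{SU}(3)\times\mathrm{SO}(3))/\mathrm{U}^\bullet(2)$ has positive sectional curvature, \emph{Proc. Amer. Math. Soc.} \textbf{127} (1999), 1191--1194.

\bibitem{Wi2} B. Wilking, A duality theorem for Riemannian foliations in nonnegative sectional curvature, \emph{Geom. Funct. Anal.} \textbf{17} (2007), 1297--1320.

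\bibitem{Z1} W. Ziller, Closed geodesics on homogeneous spaces, \emph{Math. Z.} \textbf{152} (1976), 67--88.

\bibitem{Z2} W. Ziller, The Jacobi equation on naturally reductive compact Riemannian homogeneous spaces, \emph{Comment. Math. Helv.} \textbf{52} (1977), 573--590.

\bibitem{Z3} W. Ziller, Homogeneous Einstein metrics on spheres and projective spaces, \emph{Math. Ann.} \textbf{259} (1982), 351--358.

\end{thebibliography}

\end{document}
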